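\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title{Dyck's surfaces, systoles, and curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nonpositive upper bound on the curvature, we determine the least area of a Dyck's surface of unit systole. The resulting family of optimal inequalities starts at the Katz--Sabourau inequality for nonpositive curvature and ends at the Parlier--Gendulphe bound for hyperbolic metrics. The extremal surfaces have constant curvature, with eight conical singularities up to an explicit threshold and two beyond it. We also solve the corresponding problem in genus two.
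\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The systole $\sys(M)$ of a closed Riemannian surface~$M$ is the length of its shortest noncontractible loop. For arbitrary metrics, the infimum of $\area/\sys^2$ is known on three surfaces. It is $\sqrt3/2$ on the torus (Loewner, see~\cite{Pu}), $2/\pi$ on the projective plane~\cite{Pu}, and $2\sqrt2/\pi$ on the Klein bottle~\cite{Bav1}.

In negative Euler characteristic, optimal constants are available only under curvature assumptions. Katz and Sabourau~\cite{KS06} showed that a nonpositively curved genus two surface satisfies
\begin{equation}\label{eq:KS06}
\area(\Sigma_2)\geq 3(\sqrt2-1)\,\sys(\Sigma_2)^2 .
\end{equation}
For Dyck's surface $3\RP^2=\RP^2\#\mathbb T^2$ with nonpositive curvature, they proved in~\cite{KS15} that
\begin{equation}\label{eq:KS15}
\area(3\RP^2)\geq\Big(1+\tfrac1{12}\sqrt{169-38\sqrt{19}}\Big)\sys(3\RP^2)^2 .
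\end{equation}
Both constants are optimal and are attained by flat surfaces with conical singularities. In curvature~$-1$, the largest systole is $2\arccosh(1+\sqrt2)$ in genus two~\cite{Jen}. On Dyck's surface it is
\[
k_{\max}=\arccosh\tfrac{5+\sqrt{17}}2\simeq2.1986
\]
by the work of Parlier~\cite{Par} and Gendulphe~\cite{Gen}; see also~\cite{Sch}.

Later work describes extremal nonpositively curved surfaces in every genus~\cite{KS21} and gives lower bounds for other topological types \cite{KS24,KS26}. The ball comparison theorem of Chodosh and Vikman~\cite{CV} needs no curvature assumption, and yields $\area/\sys^2>0.905$ on Dyck's surface. None of these results improves~\eqref{eq:KS15} when the curvature is negative.

We find the best possible improvement in terms of the maximum of the curvature. To state it, set
\[
q(k)=\frac{\cosh\frac k2\,\sinh\frac k6}{\sinh\frac k4}.
\]
This function increases from $q(0)=\frac23$, and takes the value~$1$ at $k_*\simeq1.9848$. For $0\le k\le k_*$, let $x\in(\frac13,0.45)$ be the solution of
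\begin{equation}\label{eq:x}
\frac{1-2x^2}{\sqrt{1-x^2}}=\frac{\tanh\frac k6}{\tanh\frac k4}\,\Big(1+(2-4x)\sinh^2\tfrac k4\Big)
\end{equation}
(see Lemma~\ref{lem:x}), and let $\beta=\arccos(x\cosh\frac k4)$. Define
\begin{equation}\label{eq:A}
A(k)=\frac{12}{k^2}\cdot
\begin{cases}
\frac\pi2-2\beta+\arcsin\big(q(k)\sin\beta\big)& \text{if }0<k\le k_*,\\[4pt]
\arcsin\big(\sinh\frac k2\,\sinh\frac k6\big)&\text{if }k_*\le k\le k_{\max}.
\end{cases}
\end{equation}
The function~$A$ extends continuously to $k=0$, where it equals the constant in~\eqref{eq:KS15}.

\begin{theorem}\label{thm:main}
Let $k\ge0$. Suppose that a Riemannian metric on Dyck's surface has Gaussian curvature $K\le-k^2/\sys^2$. Then $k\le k_{\max}$ and
\begin{equation}\label{eq:main}
\area(3\RP^2)\geq A(k)\,\sys(3\RP^2)^2 .
\end{equation}
The constant $A(k)$ is optimal for every $k\in[0,k_{\max}]$, and is strictly increasing in~$k$. It is attained by a surface~$\DD_k$ of constant curvature, which has eight conical singularities if $k<k_*$, two if $k_*\le k<k_{\max}$, and none if $k=k_{\max}$.
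\end{theorem}

Some approximate values are as follows.
\[
\begin{array}{c|ccccc}
k&0&1&1.5&k_*&k_{\max}\\\hline
A(k)&1.153&1.169&1.191&1.227&1.300
\end{array}
\]
The case $k=0$ is the main theorem of~\cite{KS15}, and the bound $k\le k_{\max}$ contains the hyperbolic result of \cite{Par,Gen}. As far as we know, all the intermediate cases are new. The surfaces~$\DD_k$ join the flat extremal surface to the hyperbolic one, and the two ends are not conformally equivalent by~\cite{KS15}.

In genus two the answer is simpler, and there is no threshold.

\begin{theorem}\label{thm:two}
Let $k>0$. If a metric on $\Sigma_2$ satisfies $K\le-k^2/\sys^2$, then $k\le2\arccosh(1+\sqrt2)$ and
\[
\area(\Sigma_2)\ge\frac{96}{k^2}\Big(\frac{3\pi}8-\arccos\big(\cosh\tfrac k4\,\sin\tfrac\pi8\big)\Big)\sys(\Sigma_2)^2 .
\]
The constant is optimal for every such~$k$.
\end{theorem}

Our arguments do not cover positive curvature bounds, about which Katz and Sabourau ask in~\cite{KS21}.

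\begin{question}
What is the least area of a Dyck's surface of unit systole with $K\le\varepsilon$, for small $\varepsilon>0$?
\end{question}

We construct~$\DD_k$ in Section~\ref{sec:description}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:other}, and Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}.

Averaging by the hyperelliptic involution, and comparing a collar and three cells around the Weierstrass points with model pieces, are ideas of \cite{KS06,KS15}. The use of such cells goes back to Bavard~\cite{Bav2}. Estimating a cell by a disk minus caps is a classical device from packing theory~\cite{FT}. The case analysis of~\cite{KS15} rests on Euclidean estimates, and we replace it with the following:
\begin{enumerate}
\item a weighted Voronoi decomposition, in which a closed geodesic is a site on the same footing as the Weierstrass points;
\item a count of overlaps by Euler's formula, valid for all~$k$;
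\item a rearrangement of areas for the one configuration in which this count is insufficient.
\end{enumerate}

\section{Description of the extremal surfaces}\label{sec:description}

From now on $k>0$ unless stated otherwise. We scale the metrics so that the curvature bound is~$-1$ and the systole is~$k$. We write $d=k/2$.

\subsection{Construction of the fundamental polygon}\label{ss:polygon}

\begin{lemma}\label{lem:x}
For $0\le k\le2$, equation~\eqref{eq:x} has exactly one solution $x\in(\frac13,0.45)$. It is real-analytic in~$k$, and $x\cosh\frac k4<\frac12$.
\end{lemma}

\begin{proof}
The left side is concave in~$x$. The right side is affine in~$x$; for $x<\frac12$ it increases with~$k$ and is at least~$\frac23$. At $x=\frac13$, the left side exceeds $0.824$ and the right side is less than~$0.822$. At $x=0.45$, the left side is less than~$\frac23$. So there is a unique root, and it is simple.

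For $k\le1.8$, the last claim follows from $0.45\cosh0.45<\frac12$. For $k\ge1.8$ the right side exceeds $0.69$, while the left side is less than $0.683$ at $x=0.44$. Hence $x<0.44$, and $0.44\cosh\frac12<\frac12$.
\end{proof}

Use the Klein model of~$\HH$, with coordinates $(X,Y)$ and origin~$O$. Let $\ell$ be the line $X=\tanh d$, let $F=(\tanh d,0)$, and let $u\in\ell$ be the point at distance $k/6$ above~$F$. The perpendicular~$m$ to~$\ell$ at~$u$ has equation
\[
Y=\tanh\tfrac k6\,(\cosh d-X\sinh d).
\]
By the formulas for trirectangles,
\begin{equation}\label{eq:Om}
\sinh\dist(O,m)=\cosh d\,\sinh\tfrac k6=q(k)\sinh\tfrac k4 .
\end{equation}

\emph{Suppose first that $k\ge k_*$} and $\sinh d\,\sinh\frac k6<1$. The line~$m$ meets the $Y$-axis at a point~$p$. Let $P$ be the trirectangle $FOpu$. Its angle~$\beta$ at~$p$ satisfies $\cos\beta=\sinh d\,\sinh\frac k6$, and its area is $\frac\pi2-\beta$. An elementary computation shows that $\cos\beta=\frac12$ exactly when $k=k_{\max}$.

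\emph{Suppose now that $k\le k_*$.} Define $\theta$, $\psi$, $R$ and~$T$ by
\[
\sin\tfrac\theta2=x,\qquad\psi=\tfrac\pi2-\theta,\qquad T=\tanh R=\frac{\tanh\frac k4}{\cos\frac\theta2},
\]
and set $p=(0,T)$ and $v=(T\cos\psi,T\sin\psi)$. The chord~$pv$ is at distance $k/4$ from~$O$. Equation~\eqref{eq:x} says precisely that $v\in m$. Let $P$ be the pentagon $FOpvu$, that is, the union of the isosceles triangle $Opv$ and the quadrilateral $FOvu$.

Lemma~\ref{lem:x} gives $38^\circ<\theta<53.5^\circ$ and $T\le1.12\tanh\frac k4$. Since $k\le2$, it follows that
\begin{equation}\label{eq:R}
\tfrac k4<R\le0.3\,k,\qquad T<0.52,\qquad T<\tfrac1{\sqrt2}\tanh d .
\end{equation}

The base angle of the triangle $Opv$ is the angle~$\beta$ of the introduction, and $\sin\beta=\sinh\frac k4/\sinh R$. The angle $\gamma=\angle Ovu$ is obtuse. Indeed, the perpendicular from~$O$ to~$m$ makes an angle $\arctan(\tanh\frac k6\sinh d)<21^\circ$ with the $Y$-axis, which is less than~$\theta$. By~\eqref{eq:Om},
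\begin{equation}\label{eq:gamma}
\gamma=\pi-\arcsin\big(q(k)\sin\beta\big).
\end{equation}
Thus the angle $\beta+\gamma$ of~$P$ at~$v$ exceeds~$\pi$ for $k<k_*$. It equals~$\pi$ for $k=k_*$, where the two constructions agree. In both ranges, the Gauss--Bonnet formula gives
\begin{equation}\label{eq:areaP}
12\area(P)=k^2A(k).
\end{equation}

\subsection{The collar}\label{ss:collar}
Let $k\le k_*$. Put $\delta=\dist(v,\ell)$ and $h=d-\delta$. The \emph{model collar} is the convex set of points within distance~$\delta$ of the half-plane $X\ge\tanh d$. Its boundary is given in polar coordinates $(r,\varphi)$ at~$O$ by
\begin{equation}\label{eq:hyper}
\sinh d\cosh r-\cosh d\sinh r\cos\varphi=\sinh\delta .
\end{equation}
Equivalently, $\sinh r\cos\varphi=\sinh h+\tanh d\,(\cosh r-\cosh h)$. Since $\tanh d\,\tanh\frac R2<0.225$, every point of this curve with $r\le R$ satisfies
\begin{equation}\label{eq:h}
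\sinh h\ge\sinh r\,(\cos\varphi-0.225).
\end{equation}
At the point~$v$ we have $\cos\varphi=\sin\theta>0.628$. Hence $\sinh h\ge0.4\sinh\frac k4\ge\sinh\frac k{10}$, and so
\begin{equation}\label{eq:delta}
0<\delta\le0.4\,k .
\end{equation}

For $h\le r\le R$, the circle of radius~$r$ meets the model collar in an arc $|\varphi|\le\psi(r)$, with $\psi(R)=\psi$. Put $\psi(r)=0$ for $r\le h$. By~\eqref{eq:hyper}, the derivative $\psi'(r)$ has the sign of $\sinh d-\sinh\delta\cosh r$. It is positive at $r=R$ because $\gamma$ is obtuse. Therefore \emph{$\psi(r)$ is increasing on $[h,R]$}.

\subsection{Conical singularities}
Let $0<k\le k_{\max}$. Call the side~$pu$, or the broken line~$pvu$, the \emph{wall} of~$P$. Arrange six copies of~$P$ around~$p$, gluing them alternately along~$Op$ and along the wall. The result is a right-angled hexagon whose sides have lengths alternately $k$ and~$k/3$.

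Take two copies of this hexagon, and glue each long side of the first to the same side of the second with the direction reversed. We obtain a one-holed torus~$Y_k$ with geodesic boundary of length~$2k$. Exchanging the two hexagons is an isometric hyperelliptic involution~$J$. Its fixed points, the Weierstrass points, are the three images of~$O$.

Identifying each point of~$\partial Y_k$ with its image under~$J$ produces Dyck's surface~$\DD_k$, of area $k^2A(k)$. The boundary becomes a one-sided closed geodesic of length~$k$, called the \emph{soul}.

The two images of~$p$ have angle~$6\beta$. This exceeds~$2\pi$ for $k<k_{\max}$ and equals~$2\pi$ for $k=k_{\max}$. For $k<k_*$, the six images of~$v$ have angle $2(\beta+\gamma)>2\pi$. There are no other singularities, so $\DD_k$ is locally ${\rm CAT}(-1)$.

As $k\to0$, the rescaled polygon $k^{-1}P$ converges to a Euclidean pentagon with $x^2=(8-\sqrt{19})/18$. Twelve copies of it form the extremal surface~$\DD_0$ of~\cite{KS15}. This gives the value of~$A(0)$.

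\subsection{Systolic loops}

\begin{proposition}\label{prop:sys}
The systole of~$\DD_k$ is~$k$.
\end{proposition}

\begin{proof}
The soul has length~$k$. Let $c$ be a shortest noncontractible loop. It is a simple closed geodesic. Let $\Theta$ be the union of the copies of~$Op$.

The function $\dist(\cdot,\ell)$ on~$P$ defines a $1$-Lipschitz function on~$\DD_k$. It vanishes on the soul and is at least $k/2$ on~$\Theta$. So $c$ has length at least~$k$ if it meets both.

If $c$ misses~$\Theta$, it lies in an open M\"obius band whose core is the soul. It is then homotopic to a multiple of this closed geodesic, and has length at least~$k$.

Finally, suppose that $c$ misses the soul, so that $c\subset Y_k$. It is not parallel to the boundary, which has length~$2k$, and so it is nonseparating. The involution~$J$ sends such a curve to one homotopic to its inverse. Closed geodesics are unique in their homotopy classes, so $J$ maps~$c$ to itself and reverses it. Hence $c$ passes through two Weierstrass points.

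A path between two Weierstrass points in~$Y_k$ crosses a wall. The wall is at distance at least $k/4$ from~$O$. For $k\ge k_*$ this is~\eqref{eq:Om}. For $k\le k_*$ it holds because $pv$ is at distance $k/4$ and $\gamma$ is obtuse. Thus both halves of~$c$ have length at least~$k/2$.
\end{proof}

\subsection{Extremality}\label{ss:smooth}
The singularities can be smoothed while keeping $K\le-1$. Near one of them the metric is $dr^2+(a\sinh r)^2d\varphi^2$ with $a>1$. Let $G$ solve
\[
G''=(1+b)G,\qquad G(0)=0,\qquad G'(0)=1,
\]
where $b\ge0$ is a bump function supported in $(\varepsilon/2,\varepsilon)$. For $r\ge\varepsilon$ we have $G=a'\sinh(r-r_0)$, with $0\le r_0<\varepsilon$. The constant~$a'$ varies continuously from $1$ to~$\infty$ with the amplitude of~$b$, so we may choose $a'=a$. The disk $r\le\varepsilon$ with metric $dr^2+G^2d\varphi^2$ then replaces a neighborhood of the singularity. This changes the area and the systole by~$O(\varepsilon)$.

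Given $0\le k<k_{\max}$, apply this to~$\DD_{k'}$ with $k'$ slightly larger than~$k$. We obtain smooth metrics with $K\le-1\le-k^2/\sys^2$, for which $\area/\sys^2$ is arbitrarily close to~$A(k)$. The surface~$\DD_{k_{\max}}$ is already smooth. So the constant in~\eqref{eq:main} cannot be increased.

\section{Conformal data}\label{sec:conf}

We recall the following from \cite[\S3]{KS15} and \cite[\S1]{Gen}. Every conformal structure on Dyck's surface~$M$ has a conformal involution~$J$. Its fixed set consists of three Weierstrass points and a one-sided simple loop, the soul. Cutting along the soul gives a one-holed torus~$Y$ on which $J$ is the hyperelliptic involution. One recovers~$M$ by identifying the points of~$\partial Y$ exchanged by~$J$.

\begin{lemma}\label{lem:average}
If $g$ has curvature at most~$-1$, then so does $\bar g=\frac12(g+J^*g)$. Moreover $\area(\bar g)=\area(g)$ and $\sys(\bar g)\ge\sys(g)$.
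\end{lemma}

\begin{proof}
The curvature estimate is that of Grauert and Reckziegel~\cite{GR}. Locally write the two metrics as $\lambda_i|dz|^2$, so that $\Delta\log\lambda_i\ge2\lambda_i$. Then
\begin{equation}\label{eq:GR}
\Delta\log(\lambda_1+\lambda_2)\ge\frac{\lambda_1\Delta\log\lambda_1+\lambda_2\Delta\log\lambda_2}{\lambda_1+\lambda_2}\ge\lambda_1+\lambda_2 ,
\end{equation}
as required. The area is linear in~$\lambda$. By concavity of the square root, the $\bar g$-length of a loop~$c$ is at least the mean of the $g$-lengths of $c$ and~$Jc$.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:other}, we fix a $J$-invariant metric on~$M$ with $K\le-1$ and $\sys\ge k$. The soul is then a geodesic, and $\partial Y$ has length $|\partial Y|\ge2k$.

The universal cover~$\tilde Y$ is a convex subset of the universal cover of~$M$. We call its boundary components \emph{lines}, and the lifts of the Weierstrass points \emph{centers}. A \emph{site} is a line or a center. Each center~$O$ is fixed by a lift~$J_O$ of~$J$, which is the geodesic symmetry at~$O$.

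\begin{lemma}\label{lem:dist}
A center is at distance at least $k/2$ from every other site. Two distinct lines are at distance at least~$k$, and so are two distinct lifts of the same Weierstrass point.
\end{lemma}

\begin{proof}
The last claim is the definition of the systole. For centers $O\ne O'$, the deck transformation $J_OJ_{O'}$ moves~$O'$ by $2\dist(O,O')$, which is therefore at least~$k$.

The perpendicular from~$O$ to a line, together with its image under~$J_O$, projects to a loop of~$M$ crossing the soul once. This loop is noncontractible, so the perpendicular has length at least~$k/2$.

The least distance between two lines is the length of a shortest essential arc of~$Y$, and such an arc is simple. The hyperelliptic involution preserves the homotopy class of every essential simple arc in a one-holed torus. Common perpendiculars are unique in negative curvature, so $J$ preserves the arc itself. Its midpoint is therefore a Weierstrass point, and its length is at least~$k$.
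\end{proof}

\section{Decomposition of negatively curved Dyck's surfaces}\label{sec:decomp}

For a site~$S$, use polar coordinates if $S$ is a center and Fermi coordinates if it is a line. Let $\Phi_S\colon\tilde Y\to\HH$ be the map preserving these coordinates, and let $S_0=\Phi_S(S)$. The two metrics are $dr^2+G^2dt^2$ and $dr^2+G_0^2dt^2$, where $G_0=\sinh r$ or $\cosh r$. Since $K\le-1$,
\begin{equation}\label{eq:rauch}
G\ge G_0,\qquad\partial_r\log G\ge\partial_r\log G_0 .
\end{equation}
In particular $\Phi_S$ increases neither distances nor areas.

Let $S'$ be another site. Its \emph{model}~$S_0'$, seen from~$S$, is a point if $S'$ is a center and a closed half-plane if $S'$ is a line. We place it in the direction of the shortest segment from $S$ to~$S'$. Its distance from~$S_0$ is taken to be~$k$ if both sites are lines, and $k/2$ otherwise.

\begin{lemma}\label{lem:compare}
We have $\dist(y,S')\ge\dist(\Phi_S(y),S'_0)$ for all~$y$ if $S'$ is a line. The same holds for all~$y$ within $k/2$ of~$S$ if $S'$ is a center.
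\end{lemma}

\begin{proof}
If $S'$ is a center, then $\dist(y,S')\ge\dist(\Phi_S(y),\Phi_S(S'))$. By Lemma~\ref{lem:dist}, the point $\Phi_S(S')$ lies at or beyond~$S'_0$ on the same ray from~$S_0$. The projection of~$\Phi_S(y)$ to the geodesic carrying this ray does not lie beyond~$S_0'$. The claim follows.

If $S'$ is a line, at distance~$D$ from~$S$, follow it from its closest point to~$S$ in either direction. Its angle~$\alpha$ with the level curves of~$r$ satisfies
\[
\frac{d}{dr}\log\cos\alpha=-\partial_r\log G .
\]
By~\eqref{eq:rauch}, $\cos\alpha\le G_0(D)/G_0(r)$. Hence $|dt/dr|=\cot\alpha/G$ is at most its value along a hyperbolic line at distance~$D$ from~$S_0$. So $\Phi_S(S')$ lies in the half-plane beyond that line, which is contained in~$S'_0$.
\end{proof}

Now choose as sites either the lines alone, or the lines and all the centers. Give them $\pi_1(Y)$-invariant weights $w_S>0$ with $|w_S-w_{S'}|<\dist(S,S')$. If the centers are included, we require $w_S\le k/2$. Put $f_S=\dist(\cdot,S)-w_S$.

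A site is \emph{nearest} at~$y$ if it minimizes $f_S(y)$. Two sites are \emph{adjacent} if they are the only nearest sites at some point~$y$ with $f_S(y)<0$. Let $N(S)$ be the area of the model neighborhood of~$S$, namely
\[
N(S)=2\pi(\cosh w_S-1)\ \text{ for a center},\qquad N(S)=|\partial Y|\sinh w_S\ \text{ for a line}.
\]
The \emph{cap} $C(S,S')$ is the set of points $z\in\HH$, on the relevant side of~$S_0$ if $S$ is a line, such that
\[
\dist(z,S'_0)-w_{S'}\le\dist(z,S_0)-w_S<0 .
\]
Set $\Lambda(S,S')=\area C(S,S')+\area C(S',S)$.

\begin{proposition}\label{prop:voronoi}
Let $V$ be the number of orbits of sites under $\pi_1(Y)$. There are at most $3V$ orbits of adjacent pairs, and
\[
\area(Y)\ge\sum_{S}N(S)-\sum_{\{S,S'\}\ {\rm adjacent}}\Lambda(S,S'),
\]
where both sums run over orbits.
\end{proposition}

\begin{proof}
Suppose that $S$ is nearest at~$y$. Then $S$ is the only nearest site at every other point of the shortest segment from~$y$ to~$S$. Indeed, $f_S$ decreases at unit speed along this segment, and every~$f_{S'}$ is $1$-Lipschitz. A tie would force one of the segments from~$y$ to $S$ and~$S'$ to contain the other. This is excluded by $|w_S-w_{S'}|<\dist(S,S')$.

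For each orbit of adjacent pairs, choose a point~$y$ as in the definition and join it to the two sites. By the first paragraph, these broken arcs and their translates have disjoint interiors. Collapsing~$\partial Y$ to a point, we get a graph with~$V$ vertices in a torus. No face is a disk with one or two sides, since it would lift to an arc from a site to itself, or to two arcs joining the same pair. By Euler's formula, the graph has at most~$3V$ edges.

Similarly, three sites cannot all be nearest at three different points, since $K_{3,3}$ is not planar. So the points with three or more nearest sites form a discrete set. We discard the rays through these points.

Follow a ray issuing from~$S$, orthogonally if $S$ is a line. It cannot reach another line while $S$ is the only nearest site. Suppose that $S$ first ceases to be the only nearest site at a point~$y$ with $\dist(y,S)<w_S$. Then $f_S(y)=f_{S'}(y)$ for a site~$S'$ adjacent to~$S$. By Lemma~\ref{lem:compare}, $\Phi_S(y)$ lies in $C(S,S')$. So does the rest of the model ray up to length~$w_S$, because $\dist(\cdot,S_0')-\dist(\cdot,S_0)$ is nonincreasing along it.

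Thus the image under~$\Phi_S$ of the region where $S$ is the only nearest site covers the model neighborhood of~$S$, apart from the caps and a null set. These regions are disjoint, and $\Phi_S$ does not increase areas. Summing over the orbits of sites gives the result.
\end{proof}

\section{Area lower bound for the largest collar}\label{sec:collar}

\begin{proposition}\label{prop:large}
If $k\ge k_*$ and $\sinh\frac k2\sinh\frac k6<1$, then
\[
\area(M)\ge12\arcsin\big(\sinh\tfrac k2\sinh\tfrac k6\big).
\]
\end{proposition}

\begin{proof}
Take the lines as the only sites, with weight $W=\dist(p,\ell)$, where $p$ is the acute vertex of the trirectangle~$P$. Here $V=1$, so there are at most three orbits of adjacent pairs.

The bisector between~$\ell$ and a model line at distance~$k$ is the line~$Op$. Half of a cap is therefore the complement of~$P$ in the strip of width~$W$ over~$Fu$. Hence $\Lambda=4\big(\frac k6\sinh W-\area P\big)$, and Proposition~\ref{prop:voronoi} gives
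\[
\area(Y)\ge2k\sinh W-3\Lambda=12\area(P).\qedhere
\]
\end{proof}

\section{The extremal decomposition}\label{sec:extremal}

In this section and the next proposition, $k\le k_*$. Give the centers the weight~$R$ and the lines the weight~$\delta$ of Section~\ref{sec:description}. These weights are admissible by \eqref{eq:R} and~\eqref{eq:delta}. No two lines are adjacent, since $2\delta<k$.

Let $\Lambda_1$ be the value of~$\Lambda$ for two centers, and $\Lambda_2$ its value for a center and a line. Then $\Lambda_1$ is the area of the intersection of two hyperbolic disks of radius~$R$ with centers $k/2$ apart. Likewise, $\Lambda_2$ is the area of the intersection of the disk $B(O,R)$ with the model collar.

For $\rho\le R$, let
\[
\eta(\rho)=\int_0^\rho\Big(\frac\pi2-\psi(r)\Big)\sinh r\,dr .
\]
This is the area of the part of the quarter disk $X,Y\ge0$, $r\le\rho$ outside the model collar. In particular, $4\eta(R)=2\pi(\cosh R-1)-2\Lambda_2$.

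The pentagon~$P$ consists of the strip of width~$\delta$ over~$Fu$ and of this region for $\rho=R$, less the cap of area $\Lambda_1/2$ cut off by~$pv$. By~\eqref{eq:areaP},
\begin{equation}\label{eq:model}
\begin{split}
k^2A(k)&=2k\sinh\delta+12\eta(R)-6\Lambda_1\\
&=2k\sinh\delta+6\pi(\cosh R-1)-6\Lambda_1-6\Lambda_2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:lens}
We have $\Lambda_1\le\Lambda_2$.
\end{lemma}

\begin{proof}
Let $s(\varphi)$ be the area of the segment of $B(O,R)$ cut off by a chord subtending the angle~$2\varphi$. Then $\Lambda_1=2s(\theta/2)\le2s(26.75^\circ)$. The model collar is convex, so $\Lambda_2\ge s(\psi)\ge s(36.5^\circ)$.

In the Klein model, a segment has Euclidean area $T^2(\varphi-\sin\varphi\cos\varphi)$. This is less than $0.065\,T^2$ for the first angle and more than $0.1588\,T^2$ for the second. The hyperbolic area density is $(1-X^2-Y^2)^{-3/2}$. Since $T<0.52$, it varies by a factor less than $1.21$ on the larger segment, which contains the smaller one. Finally, $0.1588>2\cdot1.21\cdot0.065$.
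\end{proof}

\begin{proposition}\label{prop:standard}
If every center has at most two lines at distance less than $R+\delta$, then $\area(M)\ge k^2A(k)$.
\end{proposition}

\begin{proof}
Let $n_1$ and $n_2$ be the numbers of orbits of adjacent pairs of the two kinds. The hypothesis gives $n_2\le6$. Proposition~\ref{prop:voronoi}, with $V=4$, gives $n_1+n_2\le12$. By Lemma~\ref{lem:lens},
\[
n_1\Lambda_1+n_2\Lambda_2\le12\Lambda_1+n_2(\Lambda_2-\Lambda_1)\le6\Lambda_1+6\Lambda_2 .
\]
The result follows from Proposition~\ref{prop:voronoi} and~\eqref{eq:model}.
\end{proof}

\section{Other decompositions are not optimal}\label{sec:other}

In the remaining case there may be too many overlaps of the larger kind. We shrink one disk until its extra overlaps disappear, and recover the lost area around the other two Weierstrass points.

\begin{proposition}\label{prop:other}
If some center~$O_1$ has more than two lines at distance less than $R+\delta$, then $\area(M)\ge k^2A(k)+2\Lambda_1$.
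\end{proposition}

\begin{proof}
The symmetry~$J_{O_1}$ exchanges the lines in pairs. Choose a closest pair to~$O_1$, and then a closest pair among the others. Write the distance from~$O_1$ to the second pair as $\rho+\delta$, so that $h\le\rho<R$.

Let $U\subset Y$ be the union of the open $\delta$-collar of~$\partial Y$ and the open ball of radius~$\rho$ about the image of~$O_1$. Both are embedded by Lemma~\ref{lem:dist}. In~$\tilde Y$, the ball about~$O_1$ meets at most the two collars of the first pair. By~\eqref{eq:rauch} and Lemma~\ref{lem:compare},
\begin{equation}\label{eq:U}
\area(U)\ge2k\sinh\delta+4\eta(\rho).
\end{equation}

\smallskip
\underline{Step 1: two hexagons.}
The \emph{spokes} are the perpendiculars from~$O_1$ to the four chosen lines, together with their translates. A spoke has length at most $\rho+\delta<0.7k$. It is covered by the closed $\rho$-ball about its center and the closed $\delta$-collar of its line.

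\emph{Every point of a spoke is at distance more than $0.4k$ from all other lines and all other translates of~$O_1$.} Indeed, by Lemma~\ref{lem:dist}, such a site is at distance at least $k/2$ from one end of the spoke and at least~$k$ from the other. Its distance from any point of the spoke therefore exceeds $\frac12(\frac32k-0.7k)$.

Since $\rho,\delta\le0.4k$, two spokes with different centers could meet only if they ended on the same line. One would then contain the other, and hence two centers at distance at least~$k$, which is impossible. A spoke is also too short to pass through any other center.

In the disk~$Y/J$, the spokes therefore project to a simple arc from the boundary to itself, which passes through one of the three branch points. This arc cuts the disk into two pieces. A piece containing no branch point would lift to a geodesic triangle with two right angles. So each piece contains exactly one branch point, and its preimage in~$Y$ is a disk.

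Such a disk lifts to a geodesic hexagon in~$\tilde Y$, symmetric about a center~$O_*$. Two opposite vertices are translates of~$O_1$, two opposite sides lie on lines, and the other four sides are spokes. We call the closed $\rho$-balls about these two vertices and the closed $\delta$-collars of these two lines the \emph{obstacles}. They cover the boundary of the hexagon. By the statement in italics, no other lift of the ball or of the collar enters the hexagon.

Let $\Omega$ be the set of points joined to~$O_*$ by a segment avoiding the obstacles. It lies in the hexagon, and projects injectively to $Y\setminus U$. The two hexagons give two such sets, with disjoint projections.

\smallskip
\underline{Step 2: comparison with a quadrant.}
Apply Lemma~\ref{lem:compare} at~$O_*$. In the hyperbolic disk of radius~$k/2$, the image of~$\Omega$ contains all points visible from the origin past the four model obstacles. Up to radius~$r$, each model ball blocks an arc of directions of some half-angle~$a(r)$, and each model collar blocks an arc of some half-angle~$b(r)$. Whatever the directions of the obstacles,
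\[
\area(\Omega)\ge4\int_0^{k/2}\Big(\frac\pi2-a(r)-b(r)\Big)_+\sinh r\,dr=4\area(Q).
\]
Here $Q$ is defined in the Klein model of Section~\ref{sec:description}, with $O'=(0,\tanh d)$. It is the set of points of the quadrant $X,Y\ge0$, within $k/2$ of~$O$, that are visible from~$O$ past the model collar and the ball $B(O',\rho)$. We exhibit two disjoint subsets of~$Q$, up to null sets.

Let $Q_1$ be the part of the quarter disk of radius~$R$ outside both the model collar and $B(O',R)$. Then
\[
\area(Q_1)\ge\eta(R)-\tfrac12\Lambda_1 .
\]
A ray from~$O$ cannot leave the collar before radius~$R$, because $\psi(r)$ is increasing. Nor can it leave $B(O',R)$ before radius~$R$. At the exit point~$z$, the angle $OzO'$ would be at most~$\pi/2$, which gives $\cosh d\le\cosh^2R$. But by~\eqref{eq:R},
\[
1-T^2>1-\tfrac12\tanh^2d\ge1/\cosh d .
\]
Hence $Q_1\subset Q$.

Let $Q_2$ be the set of points~$z$ with $X\ge0$ such that
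\[
\rho<r<R\quad\text{and}\quad\angle OO'z\le\xi(r):=\tfrac\pi4-\tfrac12\psi(r),\qquad\text{where }r=\dist(O',z).
\]
It is disjoint from~$Q_1$, and
\[
\area(Q_2)=\tfrac12\big(\eta(R)-\eta(\rho)\big).
\]
For $z\in Q_2$, we have $\tanh r<\tanh d\,\cos\angle OO'z$ by~\eqref{eq:R}. So the angle $OzO'$ is obtuse. It follows that $z$ lies in the quadrant, that $\dist(O,z)<k/2$, and that the distance to~$O'$ decreases along the segment~$Oz$. This segment therefore avoids $B(O',\rho)$.

It remains to check that the segment avoids the interior of the collar. We have $\xi(r)\in[\frac\theta2,\frac\pi4]\subset[\arcsin\frac13,\frac\pi4]$. On the latter interval, the concave function $\sin2\xi-\sin\xi$ exceeds~$0.29$, as one sees at the endpoints. Since $\cos\psi(r)=\sin2\xi(r)$, inequality~\eqref{eq:h} gives
\[
\sinh r\,\sin\xi(r)\le\sinh r\,\big(\cos\psi(r)-0.225\big)\le\sinh h .
\]
Thus $z$ is within distance~$h$ of the $Y$-axis. By convexity, so is the whole segment~$Oz$. The collar is at distance $d-\delta=h$ from that axis. Hence $Q_2\subset Q$.

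\smallskip
\underline{Step 3: conclusion.}
Adding the contributions of~$U$ and of the two hexagons, we obtain
\begin{align*}
\area(Y)&\ge2k\sinh\delta+4\eta(\rho)+8\big(\eta(R)-\tfrac12\Lambda_1\big)+4\big(\eta(R)-\eta(\rho)\big)\\
&=2k\sinh\delta+12\eta(R)-4\Lambda_1 .
\end{align*}
By~\eqref{eq:model}, this equals $k^2A(k)+2\Lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k>0$, and rescale the metric so that $\sys=k$ and $K\le-1$. By Lemma~\ref{lem:average}, we may replace it with a $J$-invariant metric of the same area, with $K\le-1$ and $\sys\ge k$. Inequality~\eqref{eq:main} follows from Propositions \ref{prop:standard} and~\ref{prop:other} if $k\le k_*$, and from Proposition~\ref{prop:large} if $k_*\le k\le k_{\max}$.

If $k>k_{\max}$, apply Proposition~\ref{prop:large} with a parameter slightly larger than~$k_{\max}$. This gives $\area(M)>2\pi$, contradicting the Gauss--Bonnet formula.

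The case $k=0$ is~\eqref{eq:KS15}. It also follows from the above by continuity: adding a small multiple of the conformal hyperbolic metric makes the curvature negative, by the first inequality in~\eqref{eq:GR}.

Optimality was shown in Section~\ref{sec:description}. It implies that $A$ is nondecreasing, since the class of admissible metrics shrinks as $k$ grows. On each of $(0,k_*)$ and $(k_*,k_{\max})$, the function~$A$ is real-analytic and nonconstant. It is therefore strictly increasing.
\end{proof}

\section{Genus two surfaces}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $E$ be the regular hyperbolic octagon of inradius~$k/4$. Its angles are~$2\beta$, where now $\cos\beta=\cosh\frac k4\sin\frac\pi8$, and its area is $16(\frac{3\pi}8-\beta)$. We have $\beta=\pi/3$ exactly when $k=k_2:=2\arccosh(1+\sqrt2)$. The circumradius~$R$ satisfies $\tanh R=\tanh\frac k4/\cos\frac\pi8$. Hence $R<k/2$ for all~$k$ up to a value slightly larger than~$k_2$.

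Normalize the metric as before and average it by the hyperelliptic involution. The lifts of the six Weierstrass points are then at mutual distance at least~$k/2$. Take them as sites, with weight~$R$. The proof of Proposition~\ref{prop:voronoi} applies, and Euler's formula now allows at most $3(6+2)=24$ orbits of adjacent pairs. Since $E$ is a disk with eight caps removed,
\[
\area(\Sigma_2)\ge6\big(2\pi(\cosh R-1)-4\Lambda\big)=6\area(E).
\]
This is the stated inequality. Applied with a parameter slightly larger than~$k_2$, it would give an area greater than~$4\pi$. So $k\le k_2$.

The extremal surface for~\eqref{eq:KS06} is made of six flat regular octagons, three at each vertex, and its systole is four times their inradius~\cite{KS06}. Scale it to have systole~$k$, and replace each octagon with~$E$. The new surface has cone angles $6\beta\ge2\pi$ and area $6\area(E)$.

Map~$E$ to the flat octagon by the inverse of the exponential map at its center, followed by the nearest-point projection. This map is $1$-Lipschitz and commutes with the symmetries of the octagon. It sends each side to the corresponding side, because $\tanh r\cos\varphi=\tanh\frac k4$ implies $r\cos\varphi\ge\frac k4$. We obtain a $1$-Lipschitz homotopy equivalence from the new surface to the flat one. So the new surface has systole at least~$k$. Smoothing it as in Section~\ref{ss:smooth} shows that the constant is optimal.
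\end{proof}

\end{document}
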